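\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{{\cal E}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Spectral and transport properties of rotors with an arbitrary kick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em We show that the Floquet operator $e^{-i\omega H}e^{-iV}$ of a kicked rotor has
no eigenvalues for a dense $G_\delta$ set of periods $\omega$, unless $e^{-iV}$ is
constant. This holds for every measurable kick $V$, in every dimension, for all
moments of inertia and for every quasi-momentum. Earlier results of this kind
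assumed absolutely continuous spectrum at the quantum resonances, a property
established for generic analytic kicks and for the cosine. Our proof makes no use of
resonances. For the usual rotor on the circle we show in addition that momentum
eigenstates move ballistically at every resonance of odd prime order. As a
consequence there is a single dense $G_\delta$ set of periods on which their kinetic
energy has mean growth exponent $2$ for all non-constant Lipschitz kicks.}
\end{abstract}

\section{Introduction and statement of the results}

The quantum kicked rotor is expected to be localized for almost every period. It has
long been known that, for certain kicks, it is nevertheless unstable for a
topologically generic period. The purpose of this paper is to prove this instability
for all kicks. Section 2 contains two abstract results, according to which
eigenvalues of a Floquet operator can survive on a non-meagre set of periods only if
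there is a holomorphic branch of eigenvectors. In section 3 we show that a kicked
rotor has no such branch, so that its spectrum is generically continuous
(Theorem \ref{spec}). In section 4 we study the resonances of prime order and obtain
the generic growth exponent of the kinetic energy (Theorem \ref{growth}). We begin by
describing the problem and the earlier work.

Let $\T=\R/2\pi\Z$ and $P=-i\,d/dx$. The rotor with kick $V$ and period $\omega$ has
the Floquet operator
\begin{equation}\label{rotor}
U_V(\omega)=e^{-i\omega P^2}e^{-iV}
\end{equation}
on $L^2(\T,dx/2\pi)$. For a momentum eigenstate $\psi_\ell(x)=e^{i\ell x}$, the
time-averaged kinetic energy and its mean growth exponent are
\begin{equation}\label{exponent}
\overline E_m=\frac1m\sum_{k=1}^m\|PU_V(\omega)^k\psi_\ell\|^2,\qquad
\alpha_0=\sup\Bigl\{\alpha>0\ \Big|\ \sum_{m\ge1}
\frac{\overline E_m}{m^{1+\alpha}}=\infty\Bigr\}.
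\end{equation}
At the resonances $\omega\in2\pi\Q$ the spectrum of $U_V(\omega)$ consists of bands
[IS], some of which may be flat, that is, reduced to an eigenvalue. Building on work
of Casati and Guarneri [CGu], De Bi\`evre and Forni proved the following
([DF], Theorem 3.1, in a different normalization of $\omega$). Suppose that
$V'\in L^\infty$ and that
\begin{equation}\label{hyp}
U_V(\omega)\ \mbox{has purely absolutely continuous spectrum for all }
\omega\in2\pi\Q .
\end{equation}
Then, for $\omega$ in a dense $G_\delta$ set, $U_V(\omega)$ has no eigenvalues and
$\alpha_0=2$ for all $\ell$. Their proof transfers information from the resonances by
a category argument, in the spirit of [Si], and it only needs a dense set of
resonances.

The difficulty lies in the hypothesis. Absence of flat bands was shown in [CGu] for
a Baire generic analytic $V$. For the standard kick $V=k\cos x$ it was proved
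twenty-five years later by Guarneri [Gu], at all primitive resonances, by continuing
the kick to complex $x$. No verification of this type can cover all kicks. Indeed,
let $F\subset(0,\pi)$ be a Cantor set of positive measure and let
$V'=1_F-1_{F+\pi}$. This $V$ is Lipschitz and non-constant, but it is locally constant
on a dense open set. For each $q$ there is thus an interval on which all the
functions $V(x+2\pi j/q)$ are constant. The Bloch matrices (see section 4.1) are
constant there, so that $U_V(\omega)$ has eigenvalues at {\em every} resonance.
Moreover, if $P$ is replaced by $P+\beta$ with an irrational quasi-momentum $\beta$,
there are no resonances $\omega\neq0$ at all.

We will show that the hypothesis can be dropped.
\begin{itemize}
\item[(i)] Let $V$ be any real measurable function such that $e^{-iV}$ is not constant
almost everywhere. Then $U_V(\omega)$ has no eigenvalues for $\omega$ in a dense
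$G_\delta$ set. The same is true on $\T^d$, for any positive definite quadratic kinetic
energy and any quasi-momentum (Theorem \ref{spec}).
\item[(ii)] There is a dense $G_\delta$ set of $\omega$, {\em independent of $V$}, on
which $\alpha_0=2$ for all $\ell$ and all non-constant Lipschitz $V$ on $\T$
(Theorem \ref{growth}).
\end{itemize}
In particular, both conclusions of [DF] hold for a Lipschitz kick if and only if it is
non-constant.

One cannot replace ``generic'' by ``almost every'' in (i). For weak cosine kicks,
Bourgain [Bo] proved localization on a set of positive measure of periods and
quasi-momenta. Localization at all couplings and almost all frequencies has recently
been obtained for related nearest-neighbour models [SW][JSY]. Our results do not
address that regime. We also do not decide whether the continuous spectrum in (i) is
singular, and we obtain (ii) only in dimension one and at zero quasi-momentum.

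The proof of (i) is based on making the period complex. Suppose that an eigenvalue
persists on an interval of periods. Formally, its phase turns at a speed equal to the
kinetic energy of the eigenvector. The first task is to show that this energy is
finite on some subinterval, which we do by counting zeros with the argument principle.
For ${\rm Im}\,\omega<0$, states of high energy are damped much faster than our
eigenvector. This isolates the eigenvalue from the rest of the spectrum, and the
reflection principle then makes the eigenvector holomorphic across the real axis. Such
an eigenvector has Gaussian decay in momentum, and Jensen's formula shows that this is
incompatible with the kick being multiplication by a non-constant function of modulus
one.

\section{Two results on persistent eigenvalues}

Let $H\geq0$ be a self-adjoint operator with compact resolvent on a Hilbert space
$\cal H$, and let $K$ be unitary. Scalar products are linear in the second variable. We
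fix an orthonormal eigenbasis of $H$ with eigenvalues $h_n$, write $\varphi_n$ for
the components of $\varphi\in\cal H$, and call
$$
\En(\varphi)=\sum_nh_n|\varphi_n|^2\in[0,\infty]
$$
the energy of $\varphi$. The associated sesquilinear form is $\En(\cdot,\cdot)$. For
$\omega=\sigma-iy$, with $\sigma\in\R$ and $y\ge0$, put
\begin{equation}
U(\omega)=e^{-i\omega H}K=e^{-yH}U(\sigma).
\end{equation}
These are contractions, and both $U$ and $U^*$ are strongly continuous. In the open
lower half-plane $U(\omega)$ is compact and holomorphic in norm. All intervals below have
non-empty interior.

\begin{prop}\label{energy}
The set ${\cal P}$ of real $\sigma$ for which $U(\sigma)$ has an eigenvalue is a
countable union of closed sets. If it is not meagre, there exist a compact interval
$J$, a continuous function $\lambda$ on $J$ and a constant $M$ such that, for each
$\sigma\in J$, $U(\sigma)$ has a normalized eigenvector with eigenvalue
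$\lambda(\sigma)$ and energy at most $M$.
\end{prop}

\begin{prop}\label{branch}
Let $\lambda$ be continuous on a compact interval $J$. Suppose that, for each
$\sigma\in J$, $U(\sigma)$ has an eigenvector of finite energy with eigenvalue
$\lambda(\sigma)$. Then there is an open disc ${\cal B}\subset\C$, centred in $J$, to
which $\lambda$ extends holomorphically without zeros, and there is a holomorphic map
$a:{\cal B}\to{\cal H}\setminus\{0\}$ such that
\begin{equation}\label{relation}
(Ka(\omega))_n=\lambda(\omega)\,e^{i\omega h_n}a_n(\omega)
\qquad\mbox{for all $n$ and all }\omega\in{\cal B}.
\end{equation}
\end{prop}

\noindent{\bf Remark:} (i) The eigenvalues need be neither isolated nor simple.
(ii) The closest abstract results are those of Gordon [Go] and of del Rio, Makarov and
Simon [DMS] on the generic absence of embedded eigenvalues under rank one perturbations.
Here the parameter multiplies an unbounded operator of infinite rank, and no cyclicity
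is assumed. (iii) For eigenvalues embedded in continuous spectrum away from thresholds,
an analytic perturbation theory is developed in [EMR] by spectral deformation.

\medskip
We need three lemmas. The first one produces eigenvectors of finite energy.

\begin{lem}\label{compact}
Let $\sigma_k\to\sigma$, $0<y_k\to0$, $U_k=U(\sigma_k-iy_k)$ and $|\mu|=1$. Let
$\varphi^k$ be a bounded sequence with
$$
\|U_k\varphi^k-\mu\varphi^k\|\to0,\qquad
\limsup_k\frac{\|\varphi^k\|^2-\|U_k\varphi^k\|^2}{2y_k}\le M<\infty .
$$
Then a subsequence converges in norm to a vector $\varphi$ with
$U(\sigma)\varphi=\mu\varphi$ and $\En(\varphi)\le M$.
\end{lem}
\noindent{\bf Proof:} The quotient in the hypothesis equals
\begin{equation}\label{quot}
\sum_n\frac{1-e^{-2y_kh_n}}{2y_k}\,|(K\varphi^k)_n|^2 .
\end{equation}
The weights increase with $h_n$ and tend to $h_n$. Hence
$\limsup_k\sum_{h_n\ge R}|(K\varphi^k)_n|^2\le M/R$ for all $R>0$, and the sequence is
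precompact. A limit point $\varphi$ satisfies $U(\sigma)\varphi=\mu\varphi$ by strong
continuity and $\En(K\varphi)\le M$ by Fatou's lemma. The eigenvalue equation gives
$|\varphi_n|=|(K\varphi)_n|$. \eop

In the next two lemmas $L>0$ is fixed and
$$
T(\omega)=e^{iL\omega}U(\omega),\qquad z=re^{i\alpha}.
$$
We first show that if the phase of an eigenvalue grows more slowly than $L\sigma$ across
an interval, then $1-zT$ has a singular point just below that interval.

\begin{lem}\label{cross}
Let $\xi$ be a unit vector and $\theta$ a continuous real function on $[s,t]$. Suppose
that, for each $\sigma\in[s,t]$, $e^{-i\theta(\sigma)}$ is an eigenvalue of $U(\sigma)$
whose eigenspace is at distance at most $1/4$ from $\xi$. Put
$f(\sigma)=\theta(\sigma)-L\sigma$ and suppose that

(i) $f(s)>\alpha>f(t)$, and $|f-\alpha|<\pi$ on $[s,t]$;

(ii) $e^{-i\alpha}$ is an eigenvalue of neither $T(s)$ nor $T(t)$.

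\noindent Then, given $\epsilon>0$, for every $r<1$ close enough to $1$ there is a point
$\omega=\sigma-iy$ with $s<\sigma<t$ and $0<y<\epsilon$ at which $1-zT(\omega)$ is not
invertible.
\end{lem}
Since $\cal H$ is separable, (ii) excludes only countably many values of $\alpha$.

\medskip\noindent{\bf Proof:} Write $\eta=1-r$. We claim that there are $C,y_0>0$ such that
\begin{equation}\label{vert}
\|(1-zT(\sigma-iy))^{-1}\|\le\frac C{\eta+y}\qquad
(\sigma\in\{s,t\},\ \ 0\le\eta,y\le y_0,\ \ \eta+y>0).
\end{equation}
The operator $zT(\sigma-iy)$ is compact if $y>0$ and a strict contraction if $y=0$. So, if
the claim fails, there are $\eta_k,y_k\to0$ and unit vectors $\varphi^k$ with
$\|(1-z_kT(\sigma-iy_k))\varphi^k\|=o(\eta_k+y_k)$. Then
$(1-\eta_k)e^{Ly_k}\|U(\sigma-iy_k)\varphi^k\|=1+o(\eta_k+y_k)$, whence
$$
0\le1-\|U(\sigma-iy_k)\varphi^k\|^2=2Ly_k-2\eta_k+o(\eta_k+y_k).
$$
It follows that $y_k>0$ for large $k$, that $\eta_k=O(y_k)$, and that Lemma
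\ref{compact} applies. It yields an eigenvector of $T(\sigma)$ with eigenvalue
$e^{-i\alpha}$, contrary to (ii). This proves (\ref{vert}).

By (\ref{vert}) with $\eta=0$ and the analytic Fredholm theorem, $1-e^{i\alpha}T(\omega)$ is
invertible off a discrete subset of the open lower half-plane. Choose
$0<y_1<\min(\epsilon,y_0)$ so that it is invertible on the segment $[s,t]-iy_1$, and consider
the rectangle ${\cal R}=\{\sigma-iy\mid s\le\sigma\le t,\ 0\le y\le y_1\}$. If the lemma is
false, then along a sequence $r\uparrow1$ the function
$$
G_r(\omega)=\eta\,\langle\xi,(1-zT(\omega))^{-1}\xi\rangle
$$
is holomorphic inside $\cal R$ and continuous on $\cal R$. (Near the real axis continuity
follows from the Neumann series, since $\|zT\|\le re^{Ly}$.) We compute the winding number of
$G_r-\frac12$.

On the lower side $G_r=O(\eta)$. On the vertical sides $G_r\to0$ uniformly as well. To see
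this, take $\sigma\in\{s,t\}$, $\eta_k\to0$ and $y_k\to y\in[0,y_1]$. By (\ref{vert}), the
vectors $\eta_k(1-z_kT(\sigma-iy_k))^{-1}\xi$ are bounded, and they tend to zero if $y>0$. If
$y=0$, each of their weak limit points is fixed by $e^{i\alpha}T(\sigma)$, because the adjoints
converge strongly. It therefore vanishes by (ii). These three sides thus contribute $o(1)$ to
the variation of $\arg(G_r-\frac12)$.

For $\sigma\in[s,t]$, the spectral measure of $\xi$ for $e^{i\alpha}T(\sigma)$ has an atom of
mass at least $15/16$ at $e^{-i(f(\sigma)-\alpha)}$. Consequently
\begin{equation}\label{atom}
|G_r(\sigma)-g_r(f(\sigma)-\alpha)|\le\frac18,\qquad
\mbox{where}\quad g_r(\tau)=\frac{1-r}{1-re^{-i\tau}}.
\end{equation}
As $\tau$ decreases from $\pi$ to $-\pi$, $g_r(\tau)$ runs once counterclockwise around the
circle with diameter $[\frac{1-r}{1+r},1]$. For $r$ near $1$ this circle encloses $\frac12$ and
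is at distance at least $\frac14$ from it. Also, $g_r\to0$ uniformly away from $\tau=0$. By (i),
the argument of $g_r(f(\sigma)-\alpha)-\frac12$ thus increases by $2\pi+o(1)$ as $\sigma$ goes
from $s$ to $t$. By (\ref{atom}), the quotient of $G_r-\frac12$ by this function stays within
$\frac12$ of $1$, and it tends to $1$ at both endpoints. Hence $\arg(G_r-\frac12)$ also increases
by $2\pi+o(1)$.

Since $\cal R$ lies below the real axis, its positively oriented boundary runs from $t$ to $s$.
The winding number is therefore $-1$, which is impossible for a holomorphic function. \eop

On the other hand, there cannot be many singular points.

\begin{lem}\label{count}
Let $I$ be a compact interval. Every open interval contains an open subinterval $\cal A$ for
which there are $r_0<1$ and $N_0$ with the following property. If $\alpha\in\cal A$ and
$r_0<r<1$, then $1-zT(\sigma-iy)$ fails to be invertible at no more than $N_0$ points with
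$\sigma\in I$, $0<y<1$.
\end{lem}
\noindent{\bf Proof:} Let $\Lambda$ be the spectral projection of $H$ for $[0,L]$, let $N$ be its
rank, and put $T_+=(1-\Lambda)T$. Then $\|T_+(\omega)\|\le1$, with strict inequality if $y>0$. For
$|z|<1$ we have
$$
1-zT=\bigl(1-z\Lambda T(1-zT_+)^{-1}\bigr)(1-zT_+).
$$
The points in question are therefore zeros of the holomorphic function
$$
\Delta_z(\omega)=\det\nolimits_{{\rm Ran}\,\Lambda}
\bigl(1-ze^{-i\omega(H-L)}S_z(\omega)\bigr),\qquad
S_z=\Lambda K(1-zT_+)^{-1}\Lambda .
$$
The matrix $S_z$ is a contraction. Indeed, if $v\in{\rm Ran}\,\Lambda$ and
$\varphi=(1-zT_+)^{-1}v$, the decomposition $\varphi=v+zT_+\varphi$ is orthogonal. Hence
$\|K\varphi\|^2=\|\varphi\|^2\le\|v\|^2+\|(1-\Lambda)K\varphi\|^2$, that is,
$\|\Lambda K\varphi\|\le\|v\|$. It follows that
\begin{equation}\label{det}
|\Delta_z(\sigma-iy)|\le(2e^{Ly})^N .
\end{equation}
In the strip $re^{Ly}<1$, the matrix in the determinant has its eigenvalues in the right
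half-plane. There $\Delta_z$ has no zeros, and the trace of the principal logarithm defines a
branch of $\arg\Delta_z$ with $|\arg\Delta_z|\le N\pi/2$.

The function $z\mapsto\Delta_z(-3i)$ is holomorphic near the closed unit disc and equals $1$ at
$z=0$. It has finitely many zeros on the unit circle. We can thus choose $\cal A$, $r_0$ and $c>0$
with $|\Delta_z(-3i)|\ge c$ for $\alpha\in\cal A$ and $r_0<r<1$. By (\ref{det}), the function
$\log|\Delta_z|-N(Ly+\log2)$ is subharmonic and non-positive. Its Poisson integral over any
horizontal line $y={\rm const}\in(0,2]$, evaluated at $-3i$, is at least its value at $-3i$.
Therefore, for each $R$,
\begin{equation}\label{L1}
\int_0^2\int_{-R}^R\bigl|\log|\Delta_z(\sigma-iy)|\bigr|\,d\sigma\,dy\le C_R
\end{equation}
uniformly for these $z$.

Fix $\chi(\sigma,y)=\chi_1(\sigma)\chi_2(y)$, where $\chi_1,\chi_2\ge0$ are smooth with compact
support, $\chi_1=1$ on $I$, $\chi_2=1$ on $[0,1]$ and $\chi_2=0$ on $[2,\infty)$. Apply Green's
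formula to $\chi$ and $\log|\Delta_z|$ in a half-plane $y>y_2$, where $0<y_2<1$ and $re^{Ly_2}<1$.
By the Cauchy--Riemann equations and an integration by parts, the boundary term is
$\pm\int\chi_1'\arg\Delta_z\,d\sigma$. Thus
$$
2\pi\sum_{\Delta_z(\omega)=0}\chi(\omega)\le
\iint_{y>0}|\nabla^2\chi|\,\bigl|\log|\Delta_z|\bigr|\,d\sigma\,dy
+\frac{N\pi}2\int|\chi_1'|\,d\sigma ,
$$
and (\ref{L1}) concludes the proof. \eop

\noindent{\bf Proof of Proposition \ref{energy}:} For a unit vector $\xi$, let ${\cal P}_\xi$ be the
set of $\sigma$ for which $U(\sigma)$ has an eigenvector $\varphi$, not necessarily normalized, with
$\|\varphi-\xi\|\le1/4$. Passing to weak limits of such vectors shows that the set of corresponding
pairs (period, eigenvalue) is closed. In particular ${\cal P}_\xi$ is closed, and $\cal P$ is the union
of the ${\cal P}_\xi$ over a countable dense set of $\xi$.

If $\cal P$ is not meagre, some ${\cal P}_\xi$ contains a compact interval $I$. For $\sigma\in I$ the
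eigenvalue in question carries at least $15/16$ of the spectral measure of $\xi$, so it is unique.
Having a closed graph, it is continuous. We write it as $\lambda(\sigma)=e^{-i\theta(\sigma)}$ with
$\theta$ continuous, and shrink $I$ so that the oscillation of $\theta$ is less than $1$. Take $L=1/|I|$
and $f(\sigma)=\theta(\sigma)-L\sigma$. Then $f(\min I)>f(\max I)$, and the oscillation of $f$ is less
than $\pi$. Choose ${\cal A}\subset(f(\max I),f(\min I))$ as in Lemma \ref{count}.

Say that $[s,t]\subset I$ {\em crosses} $\alpha$ if $f(s)>\alpha>f(t)$. Let $N(\alpha)$ be the supremum of
the number of disjoint intervals crossing $\alpha$. For $\alpha\in\cal A$ we have
$$
1\le N(\alpha)\le N_0 .
$$
Indeed, finitely many disjoint intervals that cross $\alpha$ also cross all nearby levels. We may thus
assume that condition (ii) of Lemma \ref{cross} holds for each of them. For $r$ near $1$ that lemma gives
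a singular point below each interval, and Lemma \ref{count} bounds their number.

We now find an interval on which $f$ is non-increasing. Choose $\alpha\in\cal A$ with $N(\alpha)$ maximal,
and a corresponding family of intervals. For some $\delta>0$ with
$[\alpha-\delta,\alpha+\delta]\subset\cal A$, each of them crosses every level in
$[\alpha-\delta,\alpha+\delta]$. The first one contains an interval $[s,t]$ such that
$f(s)=\alpha+\delta$, $f(t)=\alpha-\delta$ and $|f-\alpha|<\delta$ on $(s,t)$. Suppose that
$f(s')<f(t')$ for some $s<s'<t'<t$. Any level strictly between these two values is then crossed by
$[s,s']$, by $[t',t]$ and by the other $N(\alpha)-1$ intervals, contradicting maximality.

Hence $\theta(\sigma)-(L+1)\sigma$ is strictly decreasing on $(s,t)$. Fix $\sigma\in(s,t)$. For large $k$,
apply Lemma \ref{cross} to $[\sigma-\frac1k,\sigma+\frac1k]$, with $L+1$ in place of $L$, with
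$\epsilon=1/k$ and with any level $\alpha_k$ satisfying (i) and (ii). Note that
$\alpha_k\to\theta(\sigma)-(L+1)\sigma$. Since $T$ is compact off the real axis, we obtain $r_k\to1$ with
$r_k<1$, points $\omega_k=\sigma_k-iy_k\to\sigma$ and unit vectors $\varphi^k$ such that
$$
U(\omega_k)\varphi^k=r_k^{-1}e^{-i\alpha_k-i(L+1)\omega_k}\varphi^k .
$$
The scalar on the right tends to $\lambda(\sigma)$ and has modulus at least $e^{-(L+1)y_k}$. By Lemma
\ref{compact}, $U(\sigma)$ has a normalized eigenvector with eigenvalue $\lambda(\sigma)$ and energy at most
$L+1$. Any compact interval $J\subset(s,t)$ will do. \eop

\noindent{\bf Proof of Proposition \ref{branch}:} For $\sigma\in J$ and $y>0$ consider the rescaled resolvent
$$
R(\sigma,y)=y\bigl(1+y-\overline{\lambda(\sigma)}\,U(\sigma-iy)\bigr)^{-1}.
$$
It has norm at most $1$ and is norm continuous in $(\sigma,y)$. We first identify its limit as $y\to0$. Let
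${\cal N}_\sigma\ne\{0\}$ be the space of solutions of $U(\sigma)u=\lambda(\sigma)u$ with finite energy. It is
a Hilbert space for $\langle\cdot,\cdot\rangle+\En(\cdot,\cdot)$, and its inclusion $\iota$ into $\cal H$ is
compact. Put $R(\sigma,0)=\iota\iota^*$. This operator is compact, positive and non-zero, and
$\varphi=R(\sigma,0)\psi$ is the unique element of ${\cal N}_\sigma$ with
\begin{equation}\label{weak}
\langle u,\varphi\rangle+\En(u,\varphi)=\langle u,\psi\rangle\qquad\mbox{for all }u\in{\cal N}_\sigma .
\end{equation}
We claim that
\begin{equation}\label{lim}
\lim_{y\downarrow0}\|R(\sigma,y)-R(\sigma,0)\|=0\qquad\mbox{for every }\sigma\in J.
\end{equation}
Let $y_k\downarrow0$, let $\psi^k$ be unit vectors converging weakly to $\psi$, and put
$\varphi^k=R(\sigma,y_k)\psi^k$. As $R(\sigma,0)$ is compact, it suffices to show that a subsequence of
$\varphi^k$ converges in norm to $R(\sigma,0)\psi$. With
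$\widetilde U=\overline{\lambda(\sigma)}\,U(\sigma)$ we have
\begin{equation}\label{resolv}
e^{-y_kH}\widetilde U\varphi^k=\varphi^k+y_k(\varphi^k-\psi^k).
\end{equation}
So Lemma \ref{compact} applies with $M=2$, and we may assume that $\varphi^k\to\varphi\in{\cal N}_\sigma$. Take
the scalar product of (\ref{resolv}) with $u\in{\cal N}_\sigma$ and use $\widetilde U^*u=u$. Writing
$H_k=(1-e^{-y_kH})/y_k$, we get
$$
\langle u,\varphi^k\rangle+\langle H_k^{1/2}u,H_k^{1/2}\widetilde U\varphi^k\rangle=\langle u,\psi^k\rangle .
$$
Here $H_k^{1/2}u\to H^{1/2}u$ in norm. The vectors $H_k^{1/2}\widetilde U\varphi^k$ are bounded, since their
squared norm is at most twice (\ref{quot}). They converge componentwise, and hence weakly, to $H^{1/2}\varphi$.
So $\varphi$ satisfies (\ref{weak}), and (\ref{lim}) is proved.

Next we make the convergence uniform at one point. By (\ref{lim}), for each $j$ the closed sets
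$$
J_{j,k}=\{\sigma\in J\mid\ \|R(\sigma,y)-R(\sigma,y')\|\le1/j\ \mbox{ for all }0<y,y'\le1/k\},\qquad k\ge1,
$$
cover $J$. By Baire's theorem there is an interior point $\sigma_*$ of $J$ which, for each $j$, is interior to
some $J_{j,k}$. Since $R(\cdot,1/k)$ is continuous, it follows that
\begin{equation}\label{joint}
\|R(\sigma,y)-R(\sigma_*,0)\|\to0\qquad\mbox{as }(\sigma,y)\to(\sigma_*,0),\ y\ge0 .
\end{equation}

Let $\Gamma$ be a small circle around the largest eigenvalue of $R(\sigma_*,0)$, with $0$ and the rest of the
spectrum outside it. By (\ref{joint}), the Riesz projection $\Pi(\sigma-iy)$ of $R(\sigma,y)$ for the contour
$\Gamma$ is defined and uniformly bounded on a closed lower half-disc centred at $\sigma_*$. For $y>0$ it is also
the Riesz projection of $U(\sigma-iy)$ for the circle
$$
\{\lambda(\sigma)(1+y-y/\rho)\mid\rho\in\Gamma\}.
$$
This circle moves continuously and avoids the spectrum, so locally it can be replaced by a fixed one. Hence $\Pi$
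is holomorphic in the open half-disc. By (\ref{lim}), $\Pi(\sigma-iy)\to\Pi(\sigma)$ as $y\downarrow0$ at every
point of the diameter, and $\Pi(\sigma)$ is an {\em orthogonal} projection with range in ${\cal N}_\sigma$.

Define $\Pi$ in the upper half-disc by $\Pi(\overline\omega)=\Pi(\omega)^*$. Write Cauchy's formula for the upper
and lower halves of a small square centred at $\sigma_*$. By dominated convergence the integrals along the real
axis cancel. So $\Pi$ coincides with the Cauchy integral over the boundary of the square, first off the real axis
and then, by taking vertical limits, on it. It is therefore holomorphic in a full neighbourhood of $\sigma_*$.

Finally, let $a(\omega)=\Pi(\omega)u_*$ with $0\neq u_*\in{\rm Ran}\,\Pi(\sigma_*)$. Then (\ref{relation}) holds for
real $\omega$ near $\sigma_*$. Choose $n$ with $a_n(\sigma_*)\ne0$. The function $e^{-i\omega h_n}(Ka)_n/a_n$ extends
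$\lambda$ holomorphically and without zeros to a small disc $\cal B$. All the identities (\ref{relation}) then
extend to $\cal B$. \eop

\section{Application: spectral instability of kicked rotors}

Let $d\ge1$, let $A$ be a real symmetric positive definite $d\times d$ matrix and let $\beta\in\R^d$. On
$L^2(\T^d)$, with normalized Lebesgue measure and $P=-i\nabla$, put
$$
H=(P+\beta)\cdot A(P+\beta),\qquad U_V(\omega)=e^{-i\omega H}e^{-iV}.
$$
The eigenvectors of $H$ are the $e^{in\cdot x}$, $n\in\Z^d$, with eigenvalues $h_n=(n+\beta)\cdot A(n+\beta)$. The
model (\ref{rotor}) is the case $d=1$, $A=1$, $\beta=0$.

\begin{thm}\label{spec}
Let $V:\T^d\to\R$ be measurable and suppose that $e^{-iV}$ is not almost everywhere constant. Then there is a dense
$G_\delta$ set ${\cal S}\subset\R$ such that, for all $\omega\in\cal S$,

(i) $U_V(\omega)$ has no eigenvalues;

(ii) for every $\psi\ne0$, $\ \frac1m\sum_{k=1}^m\En(U_V(\omega)^k\psi)\to\infty$ as $m\to\infty$.
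\end{thm}

The condition on $V$ is necessary, since otherwise the spectrum is pure point for all $\omega$. In view of section
2, we have to exclude a holomorphic solution of (\ref{relation}). For such a solution, the functions $a$ and
$b=e^{-iV}a$ have the same modulus, while the Fourier coefficients of $a$ are much smaller than those of $b$ when
${\rm Im}\,\omega<0$. We first examine this situation.

Call a function $f$ on $\T^d$ {\em Gaussian} if its Fourier coefficients satisfy $|f_n|\le Ce^{-c|n|^2}$ for some
$C,c>0$. We identify it with the holomorphic function $f(u)=\sum f_nu^n$ on $(\C\setminus\{0\})^d$ and put
$$
{\cal J}_f(t)=\int_{\T^d}\log|f(e^{t_1+ix_1},\dots,e^{t_d+ix_d})|\,dx,\qquad t\in\R^d .
$$
Let $X$ be a random vector in $\R^d$ whose coordinates are independent with the logistic distribution function
$(1+e^{-s})^{-1}$. It is symmetric and has finite variance. The next lemma is a variant of Mahler's bound for the
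coefficients of a polynomial [Ma], and like that bound it comes from Jensen's formula.

\begin{lem}\label{mahler}
If $f$ is Gaussian, then $\ \log\max_n|f_n|e^{n\cdot t}\le\Ex\,{\cal J}_f(t+X)$ for all $t\in\R^d$.
\end{lem}
\noindent{\bf Proof:} Let $Z_j=e^{X_j+i\Theta_j}$, where the $\Theta_j$ are uniform on $\T$ and all variables are
independent. By Cauchy's inequality for the coefficients, it suffices to show that
\begin{equation}\label{sub}
\log|f(u)|\le\Ex\log|f(u_1Z_1,\dots,u_dZ_d)| .
\end{equation}
Let first $d=1$ and $f(u)=u-w$. Jensen's formula and the identity $\Ex\max(t+X,s)=\log(e^t+e^s)$ show that the
right-hand side equals $\log(|u|+|w|)$, so (\ref{sub}) holds. For monomials there is equality. By factorization,
(\ref{sub}) holds for Laurent polynomials in one variable, and by iteration for those in $d$ variables. The logarithms
of the moduli of the partial sums of a Gaussian series at $(u_1Z_1,\dots,u_dZ_d)$ are bounded above by
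$C_u(1+|X|^2)$. Fatou's lemma therefore gives the general case. \eop

\begin{lem}\label{poly}
Let $a,b$ be non-zero Gaussian functions with $|a|=|b|$ on $\T^d$. Suppose that $|a_n|\le\epsilon_n|b_n|$ for all $n$,
where $\epsilon_n\geq0$ and $\sum\epsilon_n<\infty$. Then $a$ and $b$ are trigonometric polynomials.
\end{lem}
\noindent{\bf Proof:} Put $f^*(u)=\sum\overline{f_n}\,u^{-n}$, so that ${\cal J}_{f^*}(t)={\cal J}_f(-t)$. The identity
$aa^*=bb^*$ holds on the torus and hence everywhere. Thus
\begin{equation}\label{even}
{\cal J}_a(t)+{\cal J}_a(-t)={\cal J}_b(t)+{\cal J}_b(-t).
\end{equation}
Define
$$
m_a(t)=\sum_n|a_n|e^{n\cdot t},\qquad m_b(t)=\max_n|b_n|e^{n\cdot t},
$$
$$
\Phi(t)=\log\bigl(m_a(t)\,m_a(-t)\bigr),\qquad
\gamma(t)=\log\frac{m_b(t)\,m_b(-t)}{m_a(t)\,m_a(-t)} .
$$
The function $\Phi$ is bounded below, and $\Phi(t)\le C(1+|t|^2)$. Apply Lemma \ref{mahler} to $b$ at $t$ and at $-t$.
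Using the symmetry of $X$, (\ref{even}) and ${\cal J}_a\le\log m_a$, we obtain
\begin{equation}\label{drift}
\Phi(t)+\gamma(t)\le\Ex\,\Phi(t+X).
\end{equation}
On the other hand,
\begin{equation}\label{ratio}
\frac{m_a(t)}{m_b(t)}\le\sum_n\epsilon_n\frac{|b_n|e^{n\cdot t}}{m_b(t)}\le\sum_n\epsilon_n ,
\end{equation}
so $\gamma$ is bounded below.

Suppose that $b_n\ne0$ for infinitely many $n$, and let $v$ be a limit of $n/|n|$ along such $n$ with $|n|\to\infty$.
There are then arbitrarily large $n'$ with $b_{n'}\ne0$ and $n'\cdot t\ge|n'||t|/4$ on the cone
${\cal C}=\{t\mid t\cdot v\ge|t|/2\}$. Each term of the middle sum in (\ref{ratio}) therefore tends to zero as
$|t|\to\infty$ in $\cal C$. By dominated convergence, $\gamma(t)\to\infty$ there.

Let $Y_k$ be the sum of $k$ independent copies of $X$. By the central limit theorem, the probability that $Y_k\in\cal C$
and $|Y_k|\ge\sqrt k$ has a positive limit. Hence $\Ex\,\gamma(Y_k)\to\infty$. But iterating (\ref{drift}) gives
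$$
\sum_{j=0}^{k-1}\Ex\,\gamma(Y_j)\le\Ex\,\Phi(Y_k)-\Phi(0)=O(k),
$$
a contradiction. So $b$, and with it $a$, has finitely many non-zero coefficients. \eop

\noindent{\bf Proof of Theorem \ref{spec}:} Take $K=e^{-iV}$ in section 2 and let ${\cal S}=\R\setminus{\cal P}$, which is a
$G_\delta$ set. Suppose that $\cal P$ is not meagre. Propositions \ref{energy} and \ref{branch} then provide $\cal B$, $a$ and
$\lambda$ such that $b(\omega)=e^{-iV}a(\omega)$ satisfies
\begin{equation}\label{ab}
b_n(\omega)=\lambda(\omega)e^{i\omega h_n}a_n(\omega).
\end{equation}
Shrinking $\cal B$, we may assume that all this holds in a neighbourhood of its closure. Then $\|a\|$, $\|b\|$ and $|\lambda|$
are bounded, so that
$$
\log|b_n(\omega)|\le C-h_n\max({\rm Im}\,\omega,0)\qquad(\omega\in\partial{\cal B}),
$$
with $C$ independent of $n$. Since $\log|b_n|$ is subharmonic, we get $\log|b_n(\omega)|\le C-c(\omega)h_n$ in $\cal B$, where
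$c(\omega)>0$ is the Poisson integral of $\max({\rm Im}\,\omega,0)$. Thus $b(\omega)$ is Gaussian at every point of $\cal B$.

If $\omega=\sigma-iy\in\cal B$ and $y>0$, then $|a_n|=|\lambda|^{-1}e^{-yh_n}|b_n|$. So $a(\omega)$ is Gaussian too, and it is a
trigonometric polynomial by Lemma \ref{poly}. There are only countably many finite subsets of $\Z^d$, so one of them contains the
Fourier support of $a(\omega)$ for uncountably many $\omega$. By the identity theorem, the set
$\Sigma=\{n\mid a_n\not\equiv0\}$ is finite.

Let $\nu\in\Sigma$ maximize $h_n$. As $h_n$ is a strictly convex function of $n$, the only way to write $2\nu=n+n'$ with
$n,n'\in\Sigma$ is $n=n'=\nu$. For $\omega,\omega'\in\cal B$ we have $b(\omega)a(\omega')=a(\omega)b(\omega')$ as functions on
$\T^d$. Comparing the Fourier coefficients of index $2\nu$ gives
$$
b_\nu(\omega)a_\nu(\omega')=a_\nu(\omega)b_\nu(\omega').
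$$
By (\ref{ab}), $\lambda(\omega)e^{i\omega h_\nu}$ is therefore a constant $\lambda_0$, and taking $\omega$ real shows that
$|\lambda_0|=1$. Now fix $\omega=\sigma-iy\in\cal B$ with $y>0$. Then $|b_n|=e^{-y(h_\nu-h_n)}|a_n|\le|a_n|$ for $n\in\Sigma$,
while $\|b\|=\|a\|$. Hence $a_n=0$ unless $h_n=h_\nu$, and (\ref{ab}) becomes
$$
e^{-iV}a=\lambda_0a .
$$
A non-zero trigonometric polynomial vanishes only on a null set. So $e^{-iV}=\lambda_0$ almost everywhere, contrary to the
hypothesis. Thus $\cal P$ is meagre, which proves (i).

For $\omega\in\cal S$, Wiener's theorem shows that the time average of $|(U_V(\omega)^k\psi)_n|^2$ tends to zero for each $n$. The
lower limit of the averaged energy is then at least $R\|\psi\|^2$ for every $R$. This proves (ii). \eop

\section{The resonant rotor and the growth of the kinetic energy}

\subsection{Resonances of prime order}

We return to the model (\ref{rotor}), with a real kick $V\in H^1(\T)$. Let $\omega=2\pi p/q$ and $\zeta=e^{2\pi i/q}$. The free
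evolution multiplies $e^{inx}$ by
$$
\zeta^{-pn^2}=\sum_{j\bmod q}g_j\zeta^{nj},\qquad g_j=\frac1q\sum_{n\bmod q}\zeta^{-pn^2-nj},
$$
so it is a linear combination of the translations by $2\pi j/q$. As in [IS][CGu], $U_V(\omega)$ thus acts on the vector
$(\psi(x+2\pi j/q))_{j\bmod q}$ through the unitary Bloch matrix
\begin{equation}\label{bloch}
B(x)=G\,{\rm diag}\,\kappa(x),\qquad G_{jk}=g_{k-j},\qquad\kappa_j(x)=e^{-iV(x+2\pi j/q)} .
\end{equation}

From now on $q$ is an odd prime that does not divide $p$. Completing the square gives $g_j=g_0\zeta^{cj^2}$, where
$4pc\equiv1\bmod q$, and $g_0\ne0$ because $G$ is unitary. Hence $G_{jk}=g_0\,\zeta^{cj^2}\zeta^{-2cjk}\zeta^{ck^2}$.
Chebotar\"ev's theorem states that, for $q$ prime, every square submatrix of $(\zeta^{jk})_{j,k\bmod q}$ is invertible (see [T] for a
proof). Consequently all principal submatrices of $G$ are invertible.

One particular principal submatrix of $G$ plays the key role in [Gu]. Friedland [Fr] used the non-vanishing of all principal minors of a
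matrix to show that only finitely many diagonal multipliers give it a prescribed spectrum. We adapt his idea to the part of the spectrum
seen by a single vector.

\begin{lem}\label{finite}
Let $v\in\C^q$ have no zero entry and let $F$ be a monic polynomial of degree $r\ge1$. Then there are only finitely many
$\kappa\in\C^q$ with $F(G\,{\rm diag}\,\kappa)\,v=0$.
\end{lem}
\noindent{\bf Proof:} Write $D={\rm diag}\,\kappa$. The part of top degree of the polynomial map $\kappa\mapsto F(GD)v$ is $(GD)^rv$.
Let $\kappa\ne0$ have support $S$, and denote restrictions to $S$ by a subscript. The restriction of $D(GD)^{r-1}v$ to $S$ is
$D_S(G_SD_S)^{r-1}v_S$, which is non-zero because $D_S$ and $G_S$ are invertible. Hence $(GD)^rv\ne0$. By homogeneity,
$|(GD)^rv|\ge c'|\kappa|^r$ for some $c'>0$. The solutions therefore form a bounded algebraic subset of $\C^q$, and such a set is finite.
\eop

\begin{prop}\label{ballistic}
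Let $V\in H^1(\T)$ be non-constant, and let $\omega=2\pi p/q$ with $q$ an odd prime not dividing $p$. Then, for every $\ell\in\Z$, the
limit of $m^{-2}\|PU_V(\omega)^m\psi_\ell\|^2$ as $m\to\infty$ exists and is positive.
\end{prop}
\noindent{\bf Proof:} The state $\psi_\ell$ corresponds to $e^{i\ell x}v$, where $v_j=\zeta^{\ell j}$. We start with the usual computation of
the asymptotic velocity (compare [AK]). Put $W(x)={\rm diag}\,(V'(x+2\pi j/q))_j$. Then $B'=-iBW$ almost everywhere, and
$$
(B^m)'=-iB^m\sum_{k=0}^{m-1}B^{-k}WB^k .
$$
The averages $\frac1m\sum_kB^{-k}WB^k$ are dominated by $\|W(x)\|\in L^2(\T)$. They converge pointwise to
$Q(x)=\sum_\mu\Pi_\mu W\Pi_\mu$, where the $\Pi_\mu$ are the eigenprojections of $B(x)$. It follows that
$$
\lim_{m\to\infty}\frac{\|PU_V(\omega)^m\psi_\ell\|^2}{m^2}=\frac1{2\pi q}\int_0^{2\pi}|Q(x)v|^2\,dx .
$$

Suppose that $Q(x)v=0$ almost everywhere. Let $r(x)$ be the dimension of the span of the vectors $B(x)^kv$, $k\ge0$, and let $r$ be its maximum.
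The set $\{x\in\R\mid r(x)=r\}$ is open. Let $O$ be one of its components. For $x\in O$, let $F_x$ be the monic polynomial of degree $r$ with
$F_x(B(x))v=0$. Its coefficients are locally absolutely continuous in $x$, by Cramer's rule. Its roots $\mu_1,\dots,\mu_r$ are simple because
$B(x)$ is unitary. Locally, they are therefore absolutely continuous, and so are the non-zero vectors
$$
w_j=\Pi_{\mu_j}v=\prod_{k\ne j}\frac{B-\mu_k}{\mu_j-\mu_k}\,v .
$$
Differentiating $Bw_j=\mu_jw_j$ and taking the scalar product with $w_j$, we find almost everywhere
$$
\mu_j'\,|w_j|^2=-i\mu_j\langle w_j,Ww_j\rangle=-i\mu_j\langle w_j,Qv\rangle=0 .
$$
So $F_x$ does not depend on $x\in O$. By Lemma \ref{finite}, the continuous function $\kappa$ takes finitely many values on $O$, and hence is
constant there. At a finite endpoint of $O$ the matrix $B$, and with it $r(x)$, would have the same value as on $O$. This is impossible for a
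component of an open set. Thus $O=\R$ and $V$ is constant, a contradiction. \eop

Flat bands may well be present in Proposition \ref{ballistic}, as the example in the introduction shows. The proposition says that they never
carry the whole of a momentum eigenstate.

\subsection{Dynamical instability}

\begin{thm}\label{growth}
There is a dense $G_\delta$ set ${\cal S}_0\subset\R$ with the following property. For every $\omega\in{\cal S}_0$, every non-constant real
$V\in H^1(\T)$ and every $\ell\in\Z$, the mean growth exponent (\ref{exponent}) satisfies $\alpha_0\ge2$. If in addition $V'\in L^\infty(\T)$, then
$\alpha_0=2$.
\end{thm}
\noindent{\bf Proof:} We use the category argument of [DF], made uniform in $V$ by compactness. For an integer $M\ge1$, the set
$$
{\cal V}_M=\{V\mid\ \|V\|_{H^1}\le M,\ \max V-\min V\ge1/M\}
$$
is compact in $C(\T)$. The vector $U_V(\omega)^k\psi_\ell\in L^2(\T)$ depends continuously on $(\omega,V)\in\R\times C(\T)$. By Fatou's lemma, for each
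integer $j\ge1$ the sum
$$
\Xi_{\ell,j}(\omega,V)=\sum_{m\ge1}m^{-3+1/j}\,\overline E_m
$$
is lower semicontinuous. The sets
$$
{\cal Z}_{\ell,j,M}=\{\omega\mid\ \Xi_{\ell,j}(\omega,V)\le M\ \mbox{ for some }V\in{\cal V}_M\}
$$
are therefore closed. At the resonances of Proposition \ref{ballistic}, $\overline E_m/m^2$ has a positive limit for every $V\in{\cal V}_M$, so that
$\Xi_{\ell,j}=\infty$. These resonances are dense in $\R$. Hence each ${\cal Z}_{\ell,j,M}$ is nowhere dense, and the complement ${\cal S}_0$ of their
union is a dense $G_\delta$ set.

Let $\omega\in{\cal S}_0$. A non-constant $V\in H^1(\T)$ belongs to ${\cal V}_M$ for all large $M$. So $\Xi_{\ell,j}(\omega,V)=\infty$, that is,
$\alpha_0\ge2-1/j$, for all $\ell$ and $j$. Finally, if $V'$ is bounded, the relation $PU_V=U_V(P-V')$ gives
$\|PU_V^m\psi_\ell\|\le|\ell|+m\|V'\|_\infty$, and hence $\alpha_0\le2$. \eop

For a non-constant Lipschitz kick, the dense $G_\delta$ set ${\cal S}\cap{\cal S}_0$ thus has both properties stated in Theorem 3.1 of [DF], without the
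hypothesis (\ref{hyp}).

\begin{thebibliography}{DMS}
\bibitem[AK]{AK} J. Asch and A. Knauf, Motion in periodic potentials, Nonlinearity {\bf 11} (1998), 175--200.
\bibitem[Bo]{Bo} J. Bourgain, Estimates on Green's functions, localization and the quantum kicked rotor model, Ann. of Math. {\bf 156} (2002), 249--294.
\bibitem[CGu]{CGu} G. Casati and I. Guarneri, Non-recurrent behaviour in quantum dynamics, Commun. Math. Phys. {\bf 95} (1984), 121--127.
\bibitem[DF]{DF} S. De Bi\`evre and G. Forni, Transport properties of kicked and quasi-periodic Hamiltonians, J. Stat. Phys. {\bf 90} (1998), 1201--1223; arXiv:chao-dyn/9801003.
\bibitem[DMS]{DMS} R. del Rio, N. Makarov and B. Simon, Operators with singular continuous spectrum II. Rank one operators, Commun. Math. Phys. {\bf 165} (1994), 59--67.
\bibitem[EMR]{EMR} M. Engelmann, J. S. M{\o}ller and M. G. Rasmussen, Local spectral deformation, arXiv:1508.03474.
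\bibitem[Fr]{Fr} S. Friedland, Inverse eigenvalue problems, Linear Algebra Appl. {\bf 17} (1977), 15--51.
\bibitem[Go]{Go} A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization, Commun. Math. Phys. {\bf 164} (1994), 489--505.
\bibitem[Gu]{Gu} I. Guarneri, On the spectrum of the resonant quantum kicked rotor, Ann. Henri Poincar\'e {\bf 10} (2009), 1097--1110; arXiv:0902.3896.
\bibitem[IS]{IS} F. M. Izrailev and D. L. Shepelyansky, Quantum resonance for a rotator in a nonlinear periodic field, Theor. Math. Phys. {\bf 43} (1980), 553--561.
\bibitem[JSY]{JSY} W. Jian, Y. Shi and D. Yan, All coupling localization for quadratic skew-shift Schr\"odinger operators, arXiv:2612.36474.
\bibitem[Ma]{Ma} K. Mahler, An application of Jensen's formula to polynomials, Mathematika {\bf 7} (1960), 98--100.
\bibitem[Si]{Si} B. Simon, Operators with singular continuous spectrum I. General operators, Ann. of Math. {\bf 141} (1995), 131--145.
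\bibitem[SW]{SW} Y. Shi and L. Wen, All coupling Anderson localization in the quantum kicked rotor model, arXiv:2611.18320.
\bibitem[T]{T} T. Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. {\bf 12} (2005), 121--127.
\end{thebibliography}

\end{document}
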